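\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lusztig's finite parabolic conjecture]{Lusztig's finite parabolic
conjecture in the one-dimensional case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 20F55}

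\begin{abstract}
Lusztig conjectured that every two-sided cell of a weighted Coxeter group
meets a finite parabolic subgroup. We prove the counterpart of this conjecture
for one-dimensional representations of the Iwahori--Hecke algebra, for all
Coxeter groups of finite rank and all parameters: a real weight function which
is bounded above attains its maximum on a finite standard parabolic subgroup.
We also give a closed criterion for boundedness and a formula for the maximum.
As an application, we determine the one-element left cells for all parameters
outside an explicit finite set of hyperplanes, without assuming Lusztig's
properties (P1)--(P15). Representations of higher dimension are not treated.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $(W,S)$ be a Coxeter system with $S$ finite. The theory of cells with
unequal parameters is guided by two conjectures of Lusztig. The first is the
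list of properties (P1)--(P15) in \cite[14.2]{Lu03}. The second
\cite[13.12]{Lu03} says that every two-sided cell meets a finite standard
parabolic subgroup. Together they imply that all values of the $\ba$-function
can be read off from finite groups.

The first conjecture holds for equal parameters \cite{Lu03}, \cite{EW},
\cite{CH}. With unequal parameters, the published cases include the asymptotic
case in type $B_n$ \cite{GI}, \cite{G06}, the types $\tilde G_2$ and
$\tilde C_2$ \cite{GP1}, \cite{GP2}, complete Coxeter graphs \cite{Xie} and
hyperbolic groups of rank three \cite{GX}. The second conjecture holds for
affine Weyl groups with equal parameters \cite[Theorem~4.8]{Lu89}. For arbitrary
$W$, the largest value of $\ba$ is now known to be attained on a finite
parabolic subgroup, by work of Tang, Gan--Tang--Xie and Hu--Xue; see \cite{HX}
and the references there.

Geck and Iancu \cite{GI} compute $\ba$ from the extreme degree of the matrix
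entries of the elements $T_w$ in suitable representations. Guilhot and Parkinson
\cite{GP1}, \cite{GP2} apply this idea to infinite groups, using representations
in which the degrees are bounded. From this point of view, the second
conjecture suggests a maximum principle: {\em a bounded representation attains
its bound on a finite parabolic subgroup}. Our aim is to prove this principle in
dimension one, with no restriction on $W$ or on the parameters. This falls short
of the two conjectures themselves, neither of which is proved here.

We need some notation. Let $\ell$ be the length function. A {\em weight
function} is a map $\varphi\colon W\to\R$ such that
$\varphi(ww')=\varphi(w)+\varphi(w')$ whenever $\ell(ww')=\ell(w)+\ell(w')$. Its
values may have either sign. Let $S_1,\ldots,S_r$ be the {\em classes} of $S$,
that is, the connected components of the graph in which $s,t$ are joined if the
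order $m_{st}$ of $st$ is odd. Let $\bl(w)\in\N^r$ record the number of letters
from each class in a reduced expression of $w$. The weight functions are thelinear forms in $\bl(w)$, and we write $\varphi$ also for the linear form on
$\R^r$. A {\em maximiser} of $\varphi$ is an element of $W$ at which $\varphi$
attains its maximum. A subset $J\subseteq S$ is {\em spherical} if $W_J$ is
finite; then $w_J$ denotes the longest element of $W_J$.

\begin{exmp} \label{onedim}
Let $L$ be a weight function with $L(s)>0$ for all $s\in S$. Let $A=\Z[\R]$,
with basis $\{v^\gamma\mid\gamma\in\R\}$, and put $v_s=v^{L(s)}$. The
Iwahori--Hecke algebra $\cH$ over $A$ has a basis $\{T_w\}$, and
$(T_s-v_s)(T_s+v_s^{-1})=0$. Its one-dimensional representations are indexed by
the unions of classes $I\subseteq S$:
\[ \pi_I(T_s)=v_s\quad(s\in I),\qquad \pi_I(T_s)=-v_s^{-1}\quad(s\notin I).\]
Thus $\pi_I(T_w)=\pm v^{\varphi_I(w)}$, where $\varphi_I$ is the weight function
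equal to $L$ on $I$ and to $-L$ on $S\setminus I$. The representation $\pi_I$ is
bounded precisely when $\varphi_I$ is bounded above.
\end{exmp}

The following maximum principle is our main result.

\begin{thm} \label{main}
Let $\varphi\colon W\to\R$ be a weight function which is bounded above. Then
$\varphi$ has a maximiser in a finite standard parabolic subgroup. If $\varphi$
has only finitely many maximisers, then a single finite standard parabolic
subgroup contains them all.
\end{thm}

The hypothesis and the value of the maximum can be made explicit. For
$X\subseteq S$, let
\[ P_X=\sum_{w\in W_X}q^{\bl(w)}\in\Z[[q_1,\ldots,q_r]],\qquad P=P_S.\]
Let $\Lambda$ be the least common multiple of the polynomials $P_J$, where $J$
is spherical, normalised by $\Lambda(0)=1$. Define a polynomial $D$ by
\[ D=\Lambda\sum_{J\text{ spherical}}(-1)^{|J|}\,\frac{q^{\bl(w_J)}}{P_J}.\]
The {\em exponents} of a non-zero power series $f=\sum f_\nu q^\nu$ are the
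$\nu$ with $f_\nu\neq0$. If $\varphi$ attains a maximum on them, we denote this
maximum by $\deg_\varphi f$ and the sum of the corresponding terms by
$\ini_\varphi f$.

\begin{thm} \label{cone}
Let $\varphi$ be a weight function.
\begin{itemize}
\item[(a)] $\varphi$ is bounded above if and only if $\varphi(\nu)\leq0$ for
every exponent $\nu$ of $D$.
\item[(b)] In that case the maximum of $\varphi$ is $\deg_\varphi\Lambda$, and
the sum of $q^{\bl(w)}$ over all maximisers $w$ is
$\ini_\varphi\Lambda/\ini_\varphi D$.
\item[(c)] $\varphi$ has exactly one maximiser if and only if $\varphi(\nu)<0$
for every non-zero exponent $\nu$ of $D$ and $\ini_\varphi\Lambda$ is a monomial.
\end{itemize}
\end{thm}

Both theorems are proved in Section~4. The closest earlier work is that of
Guilhot, Little and Parkinson. In \cite[Example~6.6]{GLP1} they discuss bounded
one-dimensional representations of affine Hecke algebras. In \cite{GLP2} they
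show that the bounded weight functions on a Coxeter group form a rational
polyhedral cone, and that the maximisers form a regular set.
Theorem~\ref{cone} gives inequalities for this cone in terms of the finite
parabolic subgroups alone.

Our last result concerns Kazhdan--Lusztig cells. (The proof is in Section~5.)

\begin{thm} \label{cells}
In the setting of Example~\ref{onedim}, the following hold.
\begin{itemize}
\item[(a)] If $\varphi_I$ has exactly one maximiser $d$, then $d^2=1$, the
element $d$ lies in a finite standard parabolic subgroup, and $\{d\}$ is a left
cell affording $\pi_I$.
\item[(b)] Conversely, a one-element left cell $\{w\}$ affords some $\pi_I$,
and $\varphi_I$ is bounded above. If $\varphi_I(\nu)\neq0$ for all non-zero
exponents $\nu$ of $D$, then $w$ is the only maximiser of $\varphi_I$.
\item[(c)] If {\rm (P8)} and {\rm (P13)} hold for $W,L$, then the condition on
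$D$ in {\rm (b)} can be omitted, and $\ba(w)=\deg_{\varphi_I}\Lambda$.
\end{itemize}
\end{thm}

The condition in (b) excludes only finitely many hyperplanes in the space of
parameters. Off these hyperplanes, Theorems~\ref{cone}(c) and~\ref{cells} list
all one-element left cells and show that each lies in a finite parabolic
subgroup.

Here is the plan of the paper. In Section~2, we use Steinberg's formula for $P$
to count maximisers. In Section~3, we show that a maximiser normalises a certain
finite parabolic subgroup, and we deduce a finiteness criterion. In Section~4,
we apply this criterion along a path joining $\varphi$ to a negative weight
function. Section~5 deals with cells and ends with a hyperbolic example.

\section{Poincar\'e series and initial forms} \label{sec:series}

For $X\subseteq S$, let $M_X=M_X(\varphi)$ be the set of maximisers of the
restriction of $\varphi$ to $W_X$, and put $M=M_S$. If $M_X\neq\varnothing$, then
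\[ \ini_\varphi P_X=\sum_{w\in M_X}q^{\bl(w)}.\]
The ring $\Z[[q_1,\ldots,q_r]]$ is a domain. Hence, if $\ini_\varphi f$ and
$\ini_\varphi g$ are defined, then
$\ini_\varphi(fg)=\ini_\varphi f\cdot\ini_\varphi g$, and the degrees add.

\begin{lem}[Steinberg \cite{St}] \label{steinberg}
We have $PD=\Lambda$. In particular, $D(0)=1$.
\end{lem}

\begin{proof}
For spherical $J$, the elements whose right descent set contains $J$ have
generating series $q^{\bl(w_J)}P/P_J$. Multiply by $(-1)^{|J|}$ and sum over
$J$. Every descent set is spherical, so each $w\neq1$ contributes $0$, and the
sum is $1$.
\end{proof}

We recall the factorisation of $P_J$ for irreducible spherical $J$; see
\cite{Mac}. Put $[n]_u=1+u+\cdots+u^{n-1}$. If $J\subseteq S_i$, then $P_J$ is a
product of polynomials $[n]_{q_i}$. Otherwise $J$ meets exactly two classes.
Writing $x,y$ for their variables in a suitable order, we then have one of the
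following:
\begin{equation} \label{list}
\begin{aligned}
B_n:&\quad P_J=\prod_{k=1}^n[k]_x\ \prod_{k=0}^{n-1}(1+x^ky),\\
F_4:&\quad P_J=[2]_x[3]_x[2]_y[3]_y\,(1+x^2y)(1+xy^2)\\
&\qquad\qquad\times(1+xy)(1+x^2y^2)(1+x^3y^3),\\
I_2(2m):&\quad P_J=(1+x)(1+y)\,[m]_{xy}.
\end{aligned}
\end{equation}
Let $\Phi_n$ be the $n$th cyclotomic polynomial. The polynomials
$\Phi_n(q^\mu)$, where $n\geq2$ and $\mu\in\N^r$ is primitive, are irreducible
and pairwise non-associate. So for every spherical $J$ we can write
\[ P_J=\prod_\mu P_J^\mu(q^\mu),\qquad \Lambda=\prod_\mu\Lambda^\mu(q^\mu).\]
Here $\mu$ runs over the primitive vectors, each $P_J^\mu\in\Z[u]$ is a product
of polynomials $\Phi_n$ with $n\geq2$, and $\Lambda^\mu$ is the least common
multiple of the $P_J^\mu$. Let $\cE$ be the finite set of all $\mu$ with
$\Lambda^\mu\neq1$. Since $\Phi_n$ is monic with constant term $1$, there are
$\nu_J,\nu_0\in\N^r$ such that
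\begin{equation} \label{initial}
\ini_\varphi P_J=q^{\nu_J}\prod_{\varphi(\mu)=0}P_J^\mu(q^\mu),\qquad
\ini_\varphi\Lambda=q^{\nu_0}\prod_{\varphi(\mu)=0}\Lambda^\mu(q^\mu).
\end{equation}
Similarly,
$\deg_\varphi\Lambda=\sum_{\mu\in\cE}\deg(\Lambda^\mu)\max\{\varphi(\mu),0\}$.

\begin{lem} \label{monomial}
If $M$ is finite and non-empty, then $\ini_\varphi D$ has only one term.
\end{lem}

\begin{proof}
Let $J$ be spherical. Each $w\in W$ is uniquely a product $mz$, where $m\in W_J$
and $z$ is the shortest element of $W_Jw$, and
$\varphi(w)=\varphi(m)+\varphi(z)$. So $M$ is a disjoint union of sets $M_Jz$,
and $\ini_\varphi P_J$ divides the polynomial $\ini_\varphi P$. By
\eqref{initial}, it follows that $\prod_{\varphi(\mu)=0}\Lambda^\mu(q^\mu)$
divides $\ini_\varphi P$. Now the identity
$\ini_\varphi P\cdot\ini_\varphi D=\ini_\varphi\Lambda$ shows that
$\ini_\varphi D$ divides $q^{\nu_0}$.
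\end{proof}

We call $\varphi$ {\em strictly bounded} if $\varphi+\varepsilon\ell$ is bounded
above for some $\varepsilon>0$. In that case the set
$\{w\mid\varphi(w)\geq c\}$ is finite for every $c\in\R$.

\begin{prop} \label{bounded}
\begin{itemize}
\item[(a)] $\varphi$ is bounded above if and only if $\deg_\varphi D=0$.
\item[(b)] The following are equivalent: {\rm (i)} $\varphi$ is strictly
bounded; {\rm (ii)} $M$ is finite and non-empty; {\rm (iii)} $\ini_\varphi D=1$.
If they hold, then $\ini_\varphi P=\ini_\varphi\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $\deg_\varphi D=0$, then $\varphi\leq0$ on all exponents of
$D^{-1}=\sum_k(1-D)^k$. Hence $\varphi\leq\deg_\varphi\Lambda$ on all exponents
of $P=\Lambda D^{-1}$.

Conversely, let $\varphi$ be bounded above. For $t>0$, the function
$\varphi-t\ell$ is strictly bounded, so by Lemma~\ref{monomial} it is maximal at
exactly one exponent of $D$. This exponent is a locally constant function of
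$t$, and it is $0$ for large $t$. So it is $0$ for all $t>0$. Letting $t$ tend
to $0$ gives $\deg_\varphi D=0$.

(b) Clearly (i) implies (ii). If (ii) holds, then $\ini_\varphi D$ contains the
term $1$ by (a), and no other term by Lemma~\ref{monomial}. If (iii) holds, then
$\deg_{\varphi+\varepsilon\ell}D=0$ for small $\varepsilon>0$, and (a) gives
(i). The last assertion follows from Lemma~\ref{steinberg}.
\end{proof}

\section{Maximisers and finite parabolic subgroups} \label{sec:parab}

The first step is to show that, in the directions which matter, the least common
multiple $\Lambda^\mu$ comes from a single parabolic subgroup. We use a theorem
of Speyer \cite{Sp}: if $c$ is a Coxeter element of an infinite irreducible
Coxeter group, then $\ell(c^n)=n\ell(c)$ for all $n\geq0$. Let $e_1,\ldots,e_r$
be the standard basis of $\Z^r$.

\begin{lem} \label{single}
Let $\varphi$ be bounded above and let $\mu\in\cE$ satisfy $\varphi(\mu)>0$.
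Then $\Lambda^\mu=P_J^\mu$ for some spherical $J$.
\end{lem}

\begin{proof}
By \eqref{list}, the vector $\mu$ is of the form $e_i$, or $ke_i+e_j$ with
$i\neq j$ and $k\geq1$.

{\em Case 1: $\mu=e_i$.} Then $\varphi$ is positive on $S_i$, so $S_i$ is
spherical. Setting all variables except $q_i$ equal to $0$ shows that
$P_J^\mu(q_i)=P_{J\cap S_i}$ for every spherical $J$. This divides $P_{S_i}$, so
we can take $J=S_i$.

{\em Case 2: $\mu=ke_i+e_j$ with $k\geq2$.} By \eqref{list}, every $P_J^\mu$ is
a power of $1+u$. Take $J$ for which this power is largest.

{\em Case 3: $\mu=e_i+e_j$.} We may assume that $\varphi(e_i)>0$. We claim that
the Coxeter graph has at most one edge between $S_i$ and $S_j$. Suppose that
there are two, say $\{s_1,t_1\}$ and $\{s_2,t_2\}$, with $s_1,s_2\in S_i$. Their
labels are even or infinite, hence at least $4$.

If $s_1=s_2=s$, then no braid relation applies to the word $(st_1st_2)^n$, so
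this word is reduced. Its weight is $2n\varphi(\mu)$, contrary to boundedness.

If $s_1\neq s_2$, let $Z\subseteq S_i$ be the vertex set of a path from $s_1$ to
$s_2$, and put $Y=Z\cup\{t_1,t_2\}$. The graph on $Y$ is connected and has two
labels $\geq4$, so $W_Y$ is irreducible and infinite. Let
$k=|\{t_1,t_2\}|$; then $k\leq2\leq|Z|$. A Coxeter element $c$ of $W_Y$ satisfies
\[ \varphi(c)=(|Z|-k)\,\varphi(e_i)+k\,\varphi(\mu)>0,\]
and $\varphi(c^n)=n\varphi(c)$ by Speyer's theorem. This is again a
contradiction, and the claim follows.

Hence a spherical $J$ has at most one irreducible component meeting both $S_i$
and $S_j$. Such a component contains the unique edge between these classes; let
$2m$ be its label. By \eqref{list}, the polynomial $P_J^\mu$ is $1$, or $[m]_u$,
or $(1+u)(1+u^2)(1+u^3)$, and the last occurs only if $m=2$. These possibilities
are totally ordered by divisibility, which proves the lemma.
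\end{proof}

We use two standard facts on double cosets; see \cite[\S2.3.2]{AB}. Let $z_0$ be
the shortest element of a double coset $W_Jz_0W_J$. First, every element of the
double coset can be written as $az_0b$ with $a,b\in W_J$ and lengths adding.
Second (Kilmoyer's theorem),
\[ W_J\cap z_0W_Jz_0^{-1}=W_K,\qquad\text{where }K=J\cap z_0Jz_0^{-1}.\]
The next argument is in the spirit of the use of Mackey's formula in Green's
theory of vertices.

\begin{lem} \label{normalise}
Assume that $M$ is finite and non-empty. Let $J$ be a spherical set with
$|M_J|=|M|$, minimal under inclusion with this property. Then $M=M_Jz$, where
$z$ is the shortest element of $W_Jz$ and $zJz^{-1}=J$.
\end{lem}

\begin{proof}
As in the proof of Lemma~\ref{monomial}, the set $M$ is a disjoint union of sets
$M_Jz$ with $z$ shortest in $W_Jz$. By hypothesis there is only one such $z$.
Since $\varphi(w^{-1})=\varphi(w)$, both $M$ and $M_J$ are stable under
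inversion. Thus
\[ M=M_Jz=z^{-1}M_J.\]
For $m,m'\in M_J$, the elements $z^{-1}m$ and $z^{-1}m'$ therefore lie in
$W_Jz$. This gives $m'm^{-1}\in W_J\cap zW_Jz^{-1}$.

Let $z_0$ be the shortest element of $W_JzW_J$. Since $z$ is shortest in $W_Jz$,
we have $z=z_0b$ with $b\in W_J$. So $W_J\cap zW_Jz^{-1}=W_K$, with $K$ as above.
Hence $M_J$ lies in one coset $W_Km_0$. Choosing $m_0$ shortest in this coset, we
get $M_J=M_Km_0$, and so $|M_K|=|M|$. By minimality $K=J$, that is,
$z_0Jz_0^{-1}=J$. Then $z\in z_0W_J=W_Jz_0$, whence $z=z_0$.
\end{proof}

Let $\supp(w)$ denote the set of letters in a reduced expression of $w$.

\begin{lem} \label{commute}
Let $zJz^{-1}=J$ and put $Z=\supp(z)$. Then every element of $J\setminus Z$
commutes with every element of $Z$.
\end{lem}

\begin{proof}
Let $s\in J\setminus Z$ and write $zs=s'z$ with $s'\in J$. The support of $zs$
contains $s$, and that of $s'z$ lies in $Z\cup\{s'\}$. So $s'=s$.

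Consider the geometric representation, with simple roots $\alpha_t$ and
invariant form $B$. Since $z$ commutes with $s$, we have
$z\alpha_s=\pm\alpha_s$. Since $s\notin Z$, the coefficient of $\alpha_s$ in
$z\alpha_s$ is $1$, so $z\alpha_s=\alpha_s$. On the span of the $\alpha_t$ with
$t\in Z$, the linear form $f=-B(\alpha_s,\cdot\,)$ is thus fixed by $z$, and
$f(\alpha_t)\geq0$ for all $t\in Z$. By \cite[Theorem~5.13]{Hum}, its stabiliser
in $W_Z$ is generated by the $t\in Z$ with $f(\alpha_t)=0$. As $\supp(z)=Z$, we
conclude that $B(\alpha_s,\alpha_t)=0$ for all $t\in Z$.
\end{proof}

\begin{prop} \label{allornone}
Assume that $M$ is finite and non-empty, and that $|M_J|=|M|$ for some spherical
$J$. If one element of $M$ has spherical support, then all elements of $M$ do.
\end{prop}

\begin{proof}
Take $J$ minimal and write $M=M_Jz$ as in Lemma~\ref{normalise}. The set
$Z=\supp(z)$ is contained in the support of every element of $M$, so it is
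spherical. By Lemma~\ref{commute}, the group
$W_{J\cup Z}=W_{J\setminus Z}\times W_Z$ is finite, and it contains $M$.
\end{proof}

\section{The maximum principle} \label{sec:max}

\noindent{\bf Proof of Theorem~\ref{main}.}
Choose a weight function $\psi$, positive on $S$, such that the numbers
\[ \varphi(\mu)/\psi(\mu)\qquad(\mu\in\cE,\ \varphi(\mu)>0)\]
are pairwise distinct. This is possible because distinct elements of $\cE$ are
linearly independent, so that only finitely many hyperplanes have to be avoided.
For $t>0$, put $\varphi_t=\varphi-t\psi$. This function is strictly bounded. Let
$M(t)$ be its set of maximisers, which is finite and non-empty.

We first check that Proposition~\ref{allornone} applies to each $\varphi_t$. By
Proposition~\ref{bounded}(b) and \eqref{initial}, evaluated at $q=1$, we have
\[ |M(t)|=\prod_{\varphi_t(\mu)=0}\Lambda^\mu(1),\qquad
|M_J(\varphi_t)|=\prod_{\varphi_t(\mu)=0}P_J^\mu(1)\]
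for every spherical $J$. If $\mu\in\cE$ and $\varphi_t(\mu)=0$, then
$\varphi(\mu)=t\psi(\mu)>0$. By the choice of $\psi$, there is at most one such
$\mu$. If there is none, we take $J=\varnothing$. If there is one, we take the
set $J$ provided by Lemma~\ref{single}. In both cases
$|M_J(\varphi_t)|=|M(t)|$.

Let $F$ be the union of the finite standard parabolic subgroups; it is a finite
set. Proposition~\ref{allornone} now shows that, for every $t>0$,
\begin{equation} \label{alternative}
M(t)\subseteq F\qquad\text{or}\qquad M(t)\cap F=\varnothing.
\end{equation}
Fix $t_0>0$. For $t\geq t_0/2$, the set $M(t)$ is contained in the finite set
$\{w\mid\varphi_{t_0/2}(w)\geq0\}$. By continuity, $M(t)\subseteq M(t_0)$ for
all $t$ near $t_0$. So each alternative in \eqref{alternative} holds on an open
subset of $(0,\infty)$. For large $t$ we have $M(t)=\{1\}$. By connectedness,
$M(t)\subseteq F$ for all $t>0$.

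Thus $\varphi_t(w)\leq\max_F\varphi_t$ for all $w\in W$ and $t>0$. Letting $t$
tend to $0$, we obtain $\varphi(w)\leq\max_F\varphi$. This is the first
assertion.

Now suppose that $M=M(\varphi)$ is finite. By Proposition~\ref{bounded}(b), the
function $\varphi$ is strictly bounded. For small $\varepsilon>0$, the
maximisers of $\varphi+\varepsilon\ell$ are therefore the elements of greatest
length in $M$. By the first assertion, one of them, say $d$, lies in a finite
group $W_X$. Write $w\in M$ as $w=xm$, with $m\in W_X$ and $x$ shortest in
$wW_X$. Then
\[ \varphi(xd)=\varphi(x)+\varphi(d)\geq\varphi(x)+\varphi(m)=\varphi(w).\]
So $xd\in M$. Since $\ell(xd)=\ell(x)+\ell(d)$, we get $x=1$. Hence
$M\subseteq W_X$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{cone}.}
Part (a) is Proposition~\ref{bounded}(a). If $\varphi$ is bounded above, then it
attains its maximum by Theorem~\ref{main}. So we may take degrees and initial
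forms in $PD=\Lambda$, and this gives (b). Part (c) follows from
Proposition~\ref{bounded}(b) and \eqref{initial}. \qed

\section{One-element cells} \label{sec:cells}

We return to the setting of Example~\ref{onedim}. General references are
\cite{Lu03} and, for real parameters, \cite{Bo}. Let $A_{<0}$ be the span of the
$v^\gamma$ with $\gamma<0$. The Kazhdan--Lusztig basis element $C_w$ (written
$C_w'$ in \cite{GI}) is the unique element of $T_w+\sum_{y<w}A_{<0}T_y$ fixed by
the bar involution. Let $\lambda_y\colon\cH\to A$ denote the coefficient of
$C_y$, and put $h_{x,y,z}=\lambda_z(C_xC_y)$. The pre-order $\leq_\cL$ is
generated by the relations $z\leq_\cL y$ for $\lambda_z(\cH C_y)\neq0$. Its
equivalence classes are the left cells. We use the following known facts.

\begin{itemize}
\item[(K1)] If $sw<w$, then $T_sC_w=v_sC_w$. If $sw>w$, then
$\lambda_w(T_sC_w)=-v_s^{-1}$; see \cite[Theorem~6.6]{Lu03}. So a left cell
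$\{w\}$ affords $\pi_I$, where $I$ is the left descent set of $w$. This means
that $\lambda_w(hC_w)=\pi_I(h)$ for all $h\in\cH$.
\item[(K2)] If $W$ is finite with longest element $w_0$, then $w\mapsto ww_0$
permutes the left cells; see \cite[Corollary~11.7]{Lu03}.
\item[(K3)] (Geck \cite{G03}.) Let $J\subseteq S$, let $W^J$ be the set of
shortest representatives of $W/W_J$, and let $\leq_{\cL,J}$ be the pre-order of
$W_J$. Let $x\in W^J$ and $u,u_0\in W_J$. If $xu\leq_\cL u_0$, then
$u\leq_{\cL,J}u_0$. Moreover,
\[ C_{xu}\in T_xC_u+\sum_{x'\in W^J,\ u'\leq_{\cL,J}u}A_{<0}\,T_{x'}C_{u'}.\]
\end{itemize}

Fix $I$ and write $\pi=\pi_I$, $\varphi=\varphi_I$. The representation $\pi$
commutes with the bar involutions, so each $\pi(C_w)$ is bar-invariant. If $m$
is a maximiser of $\varphi$, then the left descent set of $m$ is $I$, and
\begin{equation} \label{leading}
\pi(C_m)\text{ has leading term }\pi(T_m)=\pm v^{\varphi(m)}.
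\end{equation}
For $w\in W$, we consider the condition
\begin{equation*}
\pi(C_z)=0\quad\text{for all $z\leq_\cL w$ with $z\neq w$}.\tag{$*_w$}
\end{equation*}

\begin{lem} \label{converse}
Let $\{w\}$ be a left cell affording $\pi$. Then $\varphi$ is bounded above. If
$\varphi$ is strictly bounded, then $(*_w)$ holds and $w$ is the only maximiser.
\end{lem}

\begin{proof}
We have $\lambda_y(T_y)=1$, and $\lambda_y(T_x)\in A_{<0}$ for $x\neq y$. Right
multiplication by $T_s$ raises the degrees of coefficients in the $T$-basis by
at most $L(s)$. So, for fixed $h\in\cH$, the degree of $\lambda_y(T_xh)$ is
bounded above independently of $x$. Since $\pi(T_x)=\lambda_w(T_xC_w)$, the
first assertion follows.

Now let $\varphi$ be strictly bounded. Let $\hat A$ be the domain of formal sums
$\sum a_\gamma v^\gamma$, with $a_\gamma\in\Z$, having only finitely many
non-zero terms above any given degree. For $y\in W$ and $h\in\cH$, the sum
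\[ E_y(h)=\sum_{x\in W}\pi(T_x)\,\lambda_y(T_xh)\]
converges in $\hat A$. The quadratic relation gives
$(1+\pi(T_s)T_s)T_s=\pi(T_s)(1+\pi(T_s)T_s)$. Grouping the terms $x$ and $xs$,
we find that $E_y(T_sh)=\pi(T_s)E_y(h)$. Hence
\[ E_y(h)=\pi(h)E_y(1)\qquad\text{for all }h\in\cH.\]
By (K1), we have $E_w(C_w)=\sum_xv^{2\varphi(x)}\neq0$. So $\pi(C_w)\neq0$ and
$E_w(1)\neq0$. If $z\leq_\cL w$ and $z\neq w$, then $w\not\leq_\cL z$. Then
$E_w(C_z)=0$, and so $\pi(C_z)=0$. This proves $(*_w)$.

Let $m$ be a maximiser. Then $E_m(1)$ has leading term $\pi(T_m)$. Hence
$E_m(C_w)=\pi(C_w)E_m(1)\neq0$, which forces $m\leq_\cL w$. By \eqref{leading}
and $(*_w)$, we have $m=w$.
\end{proof}

\begin{lem} \label{induce}
Assume that $\varphi$ has exactly one maximiser $d$.
\begin{itemize}
\item[(a)] If $(*_d)$ holds, then $\{d\}$ is a left cell affording $\pi$.
\item[(b)] If $d\in W_J$ and $(*_d)$ holds in $W_J$, then $(*_d)$ holds in $W$.
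\end{itemize}
\end{lem}

\begin{proof}
(a) Let $N$ be the left ideal spanned by the $C_z$ with $z\leq_\cL d$. By
$(*_d)$ and \eqref{leading}, the left ideal $N\cap\ker\pi$ is spanned by those
$C_z$ in $N$ with $z\neq d$. So $d\not\leq_\cL z$ for every such $z$, and
$\{d\}$ is a left cell. It affords $\pi$ by (K1).

(b) For $x\in W^J$ we have $\varphi(xd)=\varphi(x)+\varphi(d)$. So
$\varphi(x)<0$ unless $x=1$. Let $z\leq_\cL d$ with $z\neq d$, and write $z=xu$
with $x\in W^J$, $u\in W_J$. Apply $\pi$ to the expansion of $C_z$ in (K3). All
elements of $W_J$ which occur are $\leq_{\cL,J}d$, so only the terms involving
$C_d$ survive. Thus $\pi(C_z)=f\,\pi(C_d)$, where
\[ f\in\delta_{u,d}\,\pi(T_x)+\sum_{x'\in W^J}A_{<0}\,\pi(T_{x'}).\]
Since $u\neq d$ or $x\neq1$, we have $f\in A_{<0}$. On the other hand, $f$ is
bar-invariant, because $\pi(C_z)$ and $\pi(C_d)\neq0$ are. So $f=0$.
\end{proof}

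For finite groups we alternate between induction and multiplication by $w_0$, as
in Lusztig's definition of constructible representations \cite[Chap.~22]{Lu03}.
Note that $\varphi(ww_0)=\varphi(w_0)-\varphi(w)$. So if $d$ is the only
maximiser of $\varphi_I$, then $dw_0$ is the only maximiser of
$-\varphi_I=\varphi_{S\setminus I}$.

\begin{lem} \label{dual}
Let $W\neq1$ be finite and irreducible, and assume that $\varphi$ has exactly
one maximiser $d$. Then $d$ or $dw_0$ lies in a proper standard parabolic
subgroup.
\end{lem}

\begin{proof}
If $S$ is a single class, then $d$ or $dw_0$ equals $1$. Otherwise we use
\eqref{list}, and we apply $\varphi$ to monomials through their exponents. By
\eqref{initial}, uniqueness of $d$ implies that $\varphi(\mu)\neq0$ for all
$\mu\in\cE$. We may replace $\varphi$ by $-\varphi$. It then suffices to find
$K\subsetneq S$ such that $\varphi<0$ on all non-constant monomials of $P/P_K$,
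since this series counts $W^K$.

In type $B_n$, we may assume that $\varphi(x^{n-1}y)<0$. If $\varphi(x)<0$, take
$K$ of type $B_{n-1}$, so that $P/P_K=[n]_x(1+x^{n-1}y)$. If $\varphi(x)>0$,
take $K$ of type $A_{n-1}$, so that $P/P_K=\prod_{k<n}(1+x^ky)$.

In types $F_4$ and $I_2(2m)$, we may assume that $\varphi(xy)<0$ and, by
symmetry, that $\varphi(y)<0$. For suitable $K$ of type $B_3$ and $A_1$
respectively, $P/P_K$ equals
\[ [3]_y(1+xy^2)(1+x^2y^2)(1+x^3y^3)\qquad\text{and}\qquad(1+y)[m]_{xy}.\qedhere\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{cells}.}
(a) Uniqueness gives $d=d^{-1}$. By Theorem~\ref{main}, the element $d$ lies in
a finite standard parabolic subgroup. By Lemma~\ref{induce}, it is therefore
enough to prove $(*_d)$ when $W$ is finite. We use induction on $|S|$, the case
$S=\varnothing$ being trivial.

If $W$ is reducible, then the Kazhdan--Lusztig basis and the pre-order
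$\leq_\cL$ are products of those of the factors, and $(*_d)$ follows by
induction. Let $W$ be irreducible. If $d$ lies in a proper standard parabolic
subgroup, we use Lemma~\ref{induce}(b). Otherwise $dw_0$ does, by
Lemma~\ref{dual}. Applying Lemma~\ref{induce} to $\pi_{S\setminus I}$, we see
that $\{dw_0\}$ is a left cell. By (K2) and (K1), the set $\{d\}$ is a left cell
affording $\pi$. Now Lemma~\ref{converse} gives $(*_d)$.

(b) The first statement follows from (K1) and Lemma~\ref{converse}. By
Proposition~\ref{bounded}, the condition on $D$ then implies that $\varphi_I$ is
strictly bounded. So Lemma~\ref{converse} shows that $w$ is the only maximiser.

(c) Recall that $\ba(z)$ is the largest degree of any $h_{x,y,z}$, and that
$\gamma_{x,y,z^{-1}}$ is the coefficient of $v^{\ba(z)}$ in $h_{x,y,z}$.
Property (P8) says that $\gamma_{x,y,z}\neq0$ implies $x\sim_\cL y^{-1}$,
$y\sim_\cL z^{-1}$ and $z\sim_\cL x^{-1}$. Property (P13), applied to the cell
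$\{w\}$, gives $\gamma_{w^{-1},w,w}\neq0$. Hence $w=w^{-1}$ and
$\deg h_{w,w,w}=\ba(w)$.

By Lemma~\ref{converse} and Theorem~\ref{main}, the function $\varphi$ has a
maximiser; let $m$ be any one. Since $h_{x,w,w}=\pi(C_x)$ for all $x$, we obtain
from \eqref{leading}
\[ \ba(w)=\deg\pi(C_w)\leq\varphi(m)=\deg h_{m,w,w}\leq\ba(w).\]
So $\gamma_{m,w,w}\neq0$, and (P8) gives $m=w$. The formula for $\ba(w)$ follows
from Theorem~\ref{cone}(b). \qed

\begin{exmp} \label{hyp}
Let $W$ be the compact hyperbolic group with generators $t,s_1,s_2,s_3$ and
linear diagram with labels $4,3,5$, in this order. Let $L(t)=b$ and $L(s_i)=a$.
Use the variable $y$ for $t$ and $x$ for the $s_i$. Every proper subset of $S$
is spherical, and a direct computation gives
\begin{align*}
\Lambda&=[2]_x[6]_x[10]_x\,(1+y)(1+xy)(1+x^2y),\\
D&=1-x^3\bigl([8]_x+x^2\bigr)y+x^8\bigl([8]_x+x^5\bigr)y^2-x^{18}y^3.
\end{align*}
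By Theorem~\ref{cone}, a weight function $\varphi$ is bounded above if and only
if
\[ \varphi(t)+3\varphi(s_1)\leq0\qquad\text{and}\qquad
\varphi(t)+10\varphi(s_1)\leq0.\]
Assume that $b/a\notin\{3,10\}$. By Theorem~\ref{cells}, the one-element left
cells other than $\{1\}$ are exactly the sets $\{d\}$ in the following table.
\[ \begin{array}{c|c|c}
\text{parameters}&d&\max\varphi_I\\ \hline
b<a&t&b\\
a<b<2a&ts_1t&2b-a\\
2a<b<3a&ts_1ts_2s_1t&3b-3a\\
b>10a&w_{\{s_1,s_2,s_3\}}&15a
\end{array}\]
The first three elements are the elements $a_1,a_2,a_3$ of Bonnaf\'e--Iancu
\cite{BI}, which also underlie the description of the asymptotic case in
\cite{GI}.
\end{exmp}

\begin{rem} \label{limits}
Dimension one is used twice. It allows us to deform $\varphi$ to a negative
weight function, and it turns the study of maximisers into a divisibility
question for scalar polynomials. We do not know a substitute for either step in
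higher dimension. Also, Theorem~\ref{cells}(a) concerns left cells: without
(P1)--(P15), we have not shown that $\{d\}$ is a two-sided cell.
\end{rem}

\end{document}
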